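\documentclass[12pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[letterpaper, margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]
\newtheorem{conjecture}[question]{Conjecture}
\newtheorem{claim}{Claim}[section]

\newcommand\roundup[1]{\left\lceil#1\right\rceil}
\newcommand\rounddown[1]{\left\lfloor#1\right\rfloor}
\newcommand\norm[1]{\left\|#1\right\|}

\begin{document}

\title[]{On the possible values of the circular chromatic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Afshani, Ghandehari, Ghandehari, Hatami, Tusserkani and Zhu proved that no graph, with parallel edges allowed, has circular chromatic index strictly between $11/3$ and $4$. They conjectured that a similar gap lies immediately below every integer $k\ge 4$. We disprove this Upper Gap Conjecture, and show that eventually there are no gaps at all: every rational number $r\ge 66$ is the circular chromatic index of a planar multigraph. The construction rests on a rigidity property of odd ring graphs that have one edge too many to be colored with $\lfloor r\rfloor$ colors.
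\end{abstract}

\subjclass[2010]{05C15}
\keywords{Edge Coloring, Circular Chromatic Index, Ring Graphs, Upper Gap Conjecture}

\maketitle

\section{Introduction}

Our graphs are finite and loopless, and parallel edges are allowed. Undefined terms are as in West~\cite{West}. Given a real number $r\ge 1$, write $\norm{x}$ for the distance from $x$ to the nearest multiple of $r$. A {\it circular $r$-edge-coloring} of a graph $G$, or an {\it $r$-coloring} for short, is a map $c:E(G)\to\mathbb{R}/r\mathbb{Z}$ such that $\norm{c(e)-c(f)}\ge 1$ whenever $e$ and $f$ are distinct edges with a common end. The {\it circular chromatic index} $\chi'_c(G)$ is the infimum of those $r$ for which $G$ has an $r$-coloring. This is the circular chromatic number, introduced by Vince~\cite{Vince}, of the line graph of $G$. It is rational, and its ceiling is the chromatic index $\chi'(G)$.

Every rational number $r\ge 2$ is the circular chromatic number of some graph, but line graphs behave differently. The only circular chromatic indices strictly between $2$ and $3$ are the numbers $2+1/n$, which come from odd cycles. In particular, none lies in $(5/2,3)$. There is a second gap below $4$.

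\begin{theorem}[Afshani, Ghandehari, Ghandehari, Hatami, Tusserkani, Zhu~\cite{AGGHTZ}]\label{thm-gap}
No graph $G$ satisfies $11/3<\chi'_c(G)<4$.
\end{theorem}

The general problem goes back to Zhu's survey~\cite{Zhu}. The conjecture that follows it was made in~\cite{AGGHTZ}, where parallel edges are also allowed, and is known as the Upper Gap Conjecture.

\begin{question}\label{que-values}
Which rational numbers are circular chromatic indices of graphs?
\end{question}

\begin{conjecture}\label{conj-gap}
For every integer $k\ge 4$ there is an $\varepsilon_k>0$ such that no graph $G$ satisfies $k-\varepsilon_k<\chi'_c(G)<k$.
\end{conjecture}

Lukot'ka and Maz\'ak~\cite{LM} realized every rational number in $(3,10/3)$ by a cubic graph. Lin, Wong and Zhu~\cite{LWZ} realized every rational number in $[k,k+1/4]$ for odd $k\ge 5$ and in $[k,k+1/6]$ for even $k\ge 4$, and they returned to even degrees in~\cite{LWZ2}. More recently, Maz\'ak and Zrub\'ak~\cite{MZ} computed the circular chromatic indices of small graphs of maximum degree $4$, $5$ and $6$, and refuted some edge-connectivity variants of Conjecture~\ref{conj-gap}. To our knowledge, the conjecture itself has remained open for every $k\ge 5$, and every interval whose rational points were known to be attained lies within some $[k,k+1/2]$.

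Our main result answers Question~\ref{que-values} outside a bounded range.

\begin{theorem}\label{thm-main}
For every rational number $r\ge 66$, there is a connected planar graph $G$ with maximum degree $\rounddown{r}$ and $\chi'_c(G)=r$. In particular, Conjecture~\ref{conj-gap} fails for every $k\ge 67$.
\end{theorem}

Our construction has a parallel in the work of Chen, Fiujlaali, Johnsen-Yu and McDonald~\cite{CFJM} on Steffen's bound. They deduce from the Goldberg--Seymour theorem~\cite{CJZ} that a critical graph $H$ with $\chi'(H)=k+1\ge\Delta(H)+2$ has odd order and consists of $k$ near-perfect matchings and one more edge. Consequently,
\begin{equation}\label{eq-deficiency}
\sum_{v\in V(H)}\bigl(k-d_H(v)\bigr)=k-2.
\end{equation}
They then show that this leaves so little freedom that the extremal graphs of girth at least five are {\it ring graphs}, that is, cycles with multiplied edges. We use ring graphs to control colorings. We take odd ring graphs that satisfy \eqref{eq-deficiency} with $k=\rounddown{r}$, and place the whole sum on two adjacent vertices. When such a ring has the right length, every $r$-coloring packs the colors at one of these two vertices into a single short arc. Several rings through a common vertex can then be made to hold specified edges far apart on the circle of colors.

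Counting edges alone cannot refute Conjecture~\ref{conj-gap}. Suppose that $H$ has odd order $n\ge 3$ and maximum degree at most $k-1$, and that the lower bound $2|E(H)|/(n-1)$ on $\chi'_c(H)$ is less than $k$. Then
\[
\frac{2|E(H)|}{n-1}\le\min\left\{k-\frac{2}{n-1},\ k-1+\frac{k-1}{n-1}\right\}\le k-\frac{2}{k+1}.
\]
Our lower bound comes instead from adding up shifts of color around a long cyclic chain of blocks. That general plan is familiar from~\cite{LM,LWZ}, as are blocks which keep two colors close. The new ingredients are the rigidity of the rings (Lemma~\ref{lem-rigid}) and a block which forces the distance between two colors to increase (Claim~\ref{cla-cell}). The proof is self-contained, and in particular does not need the Goldberg--Seymour theorem.

Parallel edges are essential to our method. We do not decide the restriction of Conjecture~\ref{conj-gap} to simple graphs, nor the individual cases $5\le k\le 66$.

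In Section~\ref{prelim} we study the colorings of ring graphs. Theorem~\ref{thm-main} is proved in Section~\ref{mainpf}.

We will use the following terms. To {\it rotate} a coloring is to add a constant to all colors, and to {\it reflect} it is to negate all colors. A {\it lift} of a color is a real number representing it. An $r$-coloring is {\it strict} if $\norm{c(e)-c(f)}>1$ for all distinct edges $e,f$ with a common end. Some of our graphs have designated pendant edges, called {\it terminals}. To {\it splice} two terminals is to delete their ends of degree one and merge them into a single edge. The $r$-colorings of a graph assembled in this way correspond to the $r$-colorings of its pieces that agree on spliced terminals.

\section{Preliminaries}\label{prelim}

Throughout this section, $r>66$ is not an integer, and
\[
\Delta=\rounddown{r},\qquad \theta=r-\Delta,\qquad j=\roundup{1/\theta}.
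\]
Thus $0<\theta<1$, $j\ge 2$, and
\begin{equation}\label{eq-j}
(j-1)\theta<1\le j\theta<2.
\end{equation}

Call a vertex {\it full} if it has degree $\Delta$. Given an $r$-coloring, a {\it sequence} of a full vertex $v$ is an increasing enumeration $p:\mathbb{Z}\to\mathbb{R}$ of all lifts of the colors at $v$. It is unique up to a shift of the index, and it satisfies $p(n+1)\ge p(n)+1$ and $p(n+\Delta)=p(n)+r$. So $p(n)-n$ is nondecreasing, and it grows by exactly $\theta$ when $n$ grows by $\Delta$. Hence,
\begin{equation}\label{eq-spacing}
t\le p(n+t)-p(n)\le t+\theta\qquad\text{for all integers $n$ and $0\le t\le\Delta$.}
\end{equation}
In particular, consecutive terms of $p$ differ by less than $2$.

\begin{lemma}\label{lem-align}
Let $u$ and $v$ be adjacent full vertices in an $r$-colored graph, and let $p$ be a sequence of $u$. Then $v$ has a sequence $p'$ such that $p'(n)=p(n)$ whenever $p(n)$ is a lift of the color of an edge joining $u$ and $v$.
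\end{lemma}

\begin{proof}
Choose one such index $n_0$, and index $p'$ so that $p'(n_0)=p(n_0)$. Let $x\in[p(n_0),p(n_0)+r)$ be a lift of the color of an edge joining $u$ and $v$. Then $x=p(n_0+t)=p'(n_0+t')$ for some $0\le t,t'<\Delta$. By \eqref{eq-spacing}, both $t$ and $t'$ equal $\rounddown{x-p(n_0)}$. The statement for the other lifts follows by periodicity.
\end{proof}

A {\it gate} consists of two vertices joined by $\Delta-1$ parallel edges, together with one terminal at each of these two vertices.

\begin{lemma}\label{lem-gate}
Let $e$ and $f$ be the terminals of a gate. Prescribed colors on $e$ and $f$ extend to an $r$-coloring $c$ of the gate if and only if $\norm{c(e)-c(f)}\le\theta$. If $c$ is strict, then $\norm{c(e)-c(f)}<\theta$.
\end{lemma}

\begin{proof}
Given an $r$-coloring, Lemma~\ref{lem-align} provides sequences $p$ and $p'$ of the two full vertices that agree at all indices not divisible by $\Delta$, where $p(0)$ and $p'(0)$ are lifts of $c(e)$ and $c(f)$. Both of these numbers lie in $[p(-1)+1,\,p(1)-1]$, and they lie in its interior if $c$ is strict. By \eqref{eq-spacing}, this interval has length at most $\theta$.

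Conversely, after rotating and reflecting, we may assume that the prescribed colors are $0$ and $x$ with $0\le x\le\theta$. Give the parallel edges the colors $x+1,\dots,x+\Delta-1$.
\end{proof}

For $2\le m\le 10$, let $R(m)$ be the ring graph on vertices $v_0,v_1,\dots,v_{2j}$ with the following edges:
\begin{enumerate}
\item one edge joining $v_{2j}$ and $v_0$;
\item $\Delta-m$ edges joining $v_{2i-2}$ and $v_{2i-1}$, for each $1\le i\le j$;
\item $m$ edges joining $v_{2i-1}$ and $v_{2i}$, for each $1\le i\le j$.
\end{enumerate}
We call $v_0$ the {\it port} and $v_{2j}$ the {\it root} of $R(m)$. They have degrees $\Delta-m+1$ and $m+1$, respectively, and all other vertices are full. The ring has $2j+1$ vertices and $j\Delta+1$ edges, so it satisfies \eqref{eq-deficiency} with $k=\Delta$.

\begin{lemma}\label{lem-standard}
The ring $R(m)$ has an $r$-coloring in which the colors at the root are $0,1,\dots,m$, and which remains an $r$-coloring when pendant edges of colors $1,\dots,m-1$ are added at the port.
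\end{lemma}

\begin{proof}
Add these pendant edges, and give $v_{2j}v_0$ the color $0$. For $1\le i\le j$, give the edges joining $v_{2i-1}$ and $v_{2i}$ the colors $i/j+n$ with $0\le n\le m-1$, and give the edges joining $v_{2i-2}$ and $v_{2i-1}$ the colors $i/j+n$ with $m\le n\le\Delta-1$.

At $v_{2i-1}$, the gaps between cyclically consecutive colors are all $1$, except for one gap of $1+\theta$. At $v_{2i-2}$ they are all $1$, except for one gap of $1+1/j$ and one of $1+\theta-1/j$. The latter is at least $1$ by \eqref{eq-j}. The colors at the root are as stated.
\end{proof}

The next lemma shows that every $r$-coloring of $R(m)$ resembles this one at the root and at the port.

\begin{lemma}\label{lem-rigid}
For every $r$-coloring of a graph containing $R(m)$, there are closed arcs $K\subseteq I$ of $\mathbb{R}/r\mathbb{Z}$ such that the following hold.
\begin{enumerate}
\item The length of $I$ lies in $[m,m+1)$. Both ends of $I$ are colors of edges of $R(m)$ at the root, and every point of $I$ is at distance less than $1$ from such a color.
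\item The length of $K$ is less than $m-1$, and $K$ contains the color of every edge at the port that is not in $R(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose sequences $p_1,\dots,p_{2j-1}$ of the full vertices $v_1,\dots,v_{2j-1}$, obtaining each from the preceding one by Lemma~\ref{lem-align}. Let $A$ be the set of indices $n$ for which $p_1(n)$ is a lift of the color of an edge joining $v_1$ and $v_2$, and let $B=\mathbb{Z}\setminus A$. Both sets are nonempty and periodic with period $\Delta$, and $A$ has $m$ elements in each period. By induction along the ring,
\begin{equation}\label{eq-agree}
p_i=p_{i+1}\text{ on $A$ for odd $i$},\qquad p_i=p_{i+1}\text{ on $B$ for even $i$},
\end{equation}
where $1\le i\le 2j-2$. Write $q=p_{2j-1}$. Then $p_1(B)$ consists of the lifts of the colors on the edges from $v_1$ to the port, and $q(A)$ consists of the lifts of the colors on the edges from $v_{2j-1}$ to the root. A {\it run} is a maximal set of consecutive integers in $A$.

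Let $\alpha$ be a lift of the color of $v_{2j}v_0$. Since this edge meets the port, $\alpha$ lies between two consecutive elements of $p_1(B)$, at distance at least $1$ from each. By \eqref{eq-spacing}, their indices are not consecutive integers, so they enclose a run. Shifting all indices, we may assume that this run is $\{1,\dots,t\}$. Thus $0,t+1\in B$ and
\[
p_1(0)+1\le\alpha\le p_1(t+1)-1.
\]
Since $v_{2j}v_0$ also meets the root, $\alpha$ is at distance at least $1$ from each of $q(1),\dots,q(t)$. Consecutive numbers in this list differ by less than $2$, so $\alpha\le q(1)-1$ or $\alpha\ge q(t)+1$. These two cases are exchanged by reflecting the coloring and replacing each $p_i(n)$ by $-p_i(t+1-n)$. We may therefore assume the first, and then rotate so that $p_1(0)=0$. This gives
\begin{equation}\label{eq-alpha}
1\le\alpha\le q(1)-1.
\end{equation}

Let $\rho$ be the number of runs in $\{1,\dots,\Delta\}$. We claim that
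\begin{equation}\label{eq-speed}
q(n)-n\le\roundup{j/\rho}\theta\qquad\text{for }1\le n\le t.
\end{equation}
Recall that the functions $g_i(n)=p_i(n)-n$ are nondecreasing. Let $i\le 2j-3$ be odd, let $n\in A$, and let $n'$ belong to the run following that of $n$. There is some $b\in B$ with $n<b<n'$, so \eqref{eq-agree} yields
\[
g_{i+2}(n)\le g_{i+2}(b)=g_{i+1}(b)\le g_{i+1}(n')=g_i(n').
\]
Starting with $1\le n\le t$ and applying this inequality $j-1$ times, we find that $g_{2j-1}(n)\le g_1(n^*)$, where $n^*$ lies in the $j$th run of positive integers. All multiples of $\Delta$ belong to $B$, so $\{1,\dots,h\Delta\}$ contains exactly $h\rho$ runs for each $h\ge1$. Hence $n^*\le\roundup{j/\rho}\Delta$. Since $g_1(h\Delta)=h\theta$, we obtain \eqref{eq-speed}.

By \eqref{eq-alpha} and \eqref{eq-speed}, $1\le\roundup{j/\rho}\theta$. If $\rho\ge 2$, then $\roundup{j/\rho}\le\roundup{j/2}\le j-1$, contrary to \eqref{eq-j}. Therefore $\rho=1$ and $t=m$, and
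\begin{equation}\label{eq-chain}
1\le\alpha\le q(1)-1\le q(m)-m\le j\theta<2.
\end{equation}

To prove (1), let $I$ be the image of $[\alpha,q(m)]$ in the circle. By \eqref{eq-chain}, its length lies in $[m,m+1)$. The numbers $\alpha,q(1),\dots,q(m)$ are lifts of the colors of the ring at the root, and they divide this interval into $m$ parts of length at least $1$. So each part has length less than $2$, as required.

To prove (2), let $\beta\in[0,r)$ be the lift of the color of an edge at the port that is not in $R(m)$. As with $\alpha$, it lies between two elements of $p_1(B)$ whose indices enclose a run, at distance at least $1$ from each. Since $\rho=1$, it follows from \eqref{eq-spacing} that
\[
1\le\beta\le p_1(m+1)-1\le m+\theta.
\]
Also $|\beta-\alpha|\ge 1$ and $1\le\alpha<2$, so $\beta\in[\alpha+1,\,\alpha+m-1+\theta]$. Let $K$ be the image of this interval. It is contained in $I$ and has length $m-2+\theta<m-1$.
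\end{proof}

\section{The Proof of Theorem~\ref{thm-main}}\label{mainpf}

If $r$ is an integer, then the star with $r$ edges has the required properties. So let $r>66$ be a rational number that is not an integer, and keep the notation of Section~\ref{prelim}. We first build a graph whose three terminals must receive well separated colors. We use it in a block that increases the distance between two colors by at least a fixed amount. Finally, we arrange many such blocks in a cycle, with exactly enough gates to cancel the total increase.

\subsection{Separating three colors}
Let $(m_0,m_1,m_2,m_3)=(2,10,9,2)$. Take disjoint copies of $R(m_0),\dots,R(m_3)$ with ports $y_0,\dots,y_3$, and identify their four roots into one vertex $z$. Take three further disjoint copies of $R(5)$, with ports $w_1,w_2,w_3$. For $1\le i\le 3$, add the edges $w_iy_{i-1}$ and $w_iy_i$, and add a terminal $e_i$ at $w_i$. Call the resulting graph $P$.

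\begin{claim}\label{cla-P}
The graph $P$ has an $r$-coloring. In every $r$-coloring of $P$, after a reflection if necessary, the colors of $e_1,e_2,e_3$ have lifts $t_1,t_2,t_3$ such that
\[
t_2-t_1>4,\qquad t_3-t_2>3,\qquad t_3-t_1<29.
\]
\end{claim}

\begin{proof}
Color the four rings through $z$ as in Lemma~\ref{lem-standard}, rotated by $0$, $3$, $14$ and $24$, respectively. The colors at $z$ are then $0,1,\dots,26$. Color the three copies of $R(5)$ in the same way, rotated by $0$, $11$ and $21$. Give the edges of the path $y_0w_1y_1w_2y_2w_3y_3$ the colors $1,4,12,15,22,25$ in this order, and give $e_1,e_2,e_3$ the colors $2,13,23$. By Lemma~\ref{lem-standard}, this is an $r$-coloring.

Now consider any $r$-coloring of $P$. For $0\le i\le 3$, let $K_i\subseteq I_i$ be the arcs given by Lemma~\ref{lem-rigid} for the ring with port $y_i$. If $h\ne i$, then the ends of $I_h$ are colors of edges at $z$ outside this ring, so they do not lie in $I_i$, by Lemma~\ref{lem-rigid}(1). Hence $I_0,\dots,I_3$ are pairwise disjoint. Since their ends are colors at $z$, the gaps between them have length at least $1$.

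For $1\le i\le 3$, Lemma~\ref{lem-rigid}(2) gives an arc $J_i$ of length less than $4$ containing the colors of $e_i$, $w_iy_{i-1}$ and $w_iy_i$. This arc meets both $I_{i-1}$ and $I_i$. It cannot pass from one to the other across a third arc $I_h$, since that would take length at least $1+m_h+1\ge 4$. So $I_{i-1}$ and $I_i$ are consecutive among the four arcs, and $J_i$ contains the gap between them. After a reflection if necessary, we can therefore lift the arcs $I_i$ to intervals $[a_i,b_i]$ with
\[
a_0<b_0<a_1<b_1<a_2<b_2<a_3<b_3<a_0+r,
\]
and lift each $J_i$ to an interval containing $[b_{i-1},a_i]$. Let $t_i$ be the lift of the color of $e_i$ in this last interval. For $i\in\{1,2\}$,
\[
t_{i+1}-t_i>(a_{i+1}-4)-(b_{i-1}+4)\ge (m_i+2)-8=m_i-6,
\]
which gives the first two inequalities.

For $h\in\{i-1,i\}$, the chosen lifts of $J_i$ and $I_h$ overlap, and their union has length less than $15<r$. They therefore contain the same lift of the color of $w_iy_h$. Lifting $K_h$ inside $[a_h,b_h]$, we see that consecutive intervals among the lifts of $J_1,K_1,J_2,K_2,J_3$ intersect. Adding their lengths gives $t_3-t_1<4+9+4+8+4=29$.
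\end{proof}

\subsection{Increasing a distance}
Let $Q$ be obtained from $R(4)$ by adding three terminals $f_1,f_2,f_3$ at its port. By Lemma~\ref{lem-standard}, $Q$ has an $r$-coloring. Define
\[
\lambda=\min_{c}\norm{c(e_3)-c(e_2)},\qquad \Lambda=\max_{c}\norm{c(f_3)-c(f_2)},\qquad \gamma=\lambda-\Lambda,
\]
where the minimum is over all $r$-colorings of $P$ and the maximum is over all $r$-colorings of $Q$. We will not need the exact values of these numbers.

\begin{claim}\label{cla-rational}
The extrema $\lambda$ and $\Lambda$ are attained and are rational, and $\gamma>0$.
\end{claim}

\begin{proof}
Represent colors by numbers in $[0,r]$. The condition on two edges $e,f$ with a common end is then $1\le|c(e)-c(f)|\le r-1$. Since $r$ is rational, the $r$-colorings of $P$, and likewise those of $Q$, form a nonempty finite union of rational polytopes. After these polytopes are cut by finitely many rational hyperplanes, the function being optimized is affine with rational coefficients on each piece. So the extrema are attained and are rational. Finally, $\lambda>3$ by Claim~\ref{cla-P}, because $3<t_3-t_2<29<r/2$, while $\Lambda<3$ by Lemma~\ref{lem-rigid}(2).
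\end{proof}

A {\it cell} is obtained from disjoint copies of $P$, $Q$ and a gate by splicing one terminal of the gate with $e_1$ and the other with $f_1$. Its remaining terminals are $e_2,f_2,e_3,f_3$.

\begin{claim}\label{cla-cell}
Every $r$-coloring $c$ of a cell satisfies
\[
\norm{c(e_3)-c(f_3)}\ge\norm{c(e_2)-c(f_2)}+\gamma.
\]
\end{claim}

\begin{proof}
Reflecting $c$ if necessary, take $t_1,t_2,t_3$ as in Claim~\ref{cla-P}. By Lemma~\ref{lem-gate}, $c(f_1)$ has a lift $s_1$ with $|s_1-t_1|<1$. By Lemma~\ref{lem-rigid}(2), $c(f_2)$ and $c(f_3)$ have lifts $s_2$ and $s_3$ that lie together with $s_1$ in an interval of length less than $3$. Thus $|s_2-t_1|<4$ and $|s_3-t_1|<4$, and so
\[
t_2-s_2>0\qquad\text{and}\qquad t_3-s_3<33<r/2.
\]
Moreover, $t_3-t_2\ge\lambda$ and $|s_3-s_2|\le\Lambda$, whence $t_3-s_3\ge t_2-s_2+\gamma$. It follows that both $t_2-s_2$ and $t_3-s_3$ lie in $(0,r/2)$. They are therefore equal to the two distances in the claim.
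\end{proof}

\subsection{Closing the cycle}
By Claim~\ref{cla-rational}, we may choose an integer $L\ge 3$ such that $L\Lambda/r$ and $L\gamma/\theta$ are integers. For $i\ge 0$, let
\[
n_i=\rounddown{\frac{(i+1)\gamma}{\theta}}-\rounddown{\frac{i\gamma}{\theta}}\qquad\text{and}\qquad x_i=i\gamma-\theta\rounddown{\frac{i\gamma}{\theta}}.
\]
Each $n_i$ is a nonnegative integer, $0\le x_i<\theta$, and $x_0=x_L=0$. Furthermore,
\begin{equation}\label{eq-balance}
\gamma+x_i-x_{i+1}=n_i\theta\qquad\text{and}\qquad\sum_{i=0}^{L-1}n_i\theta=L\gamma.
\end{equation}

Take $L$ disjoint cells, indexed modulo $L$. Write $P^i$, $Q^i$, $e_h^i$ and $f_h^i$ for the parts and edges of the $i$th cell. For $0\le i<L$, make the following two connections.
\begin{enumerate}
\item Splice $f_3^i$ with $f_2^{i+1}$.
\item Join $e_3^i$ to $e_2^{i+1}$ through $n_i$ new gates spliced in series. If $n_i=0$, splice these two terminals directly.
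\end{enumerate}
Let $G$ be the resulting graph. It is connected and has maximum degree $\Delta$.

To see that $G$ is planar, note that the path $y_0w_1y_1w_2y_2w_3y_3$ together with the four edges $zy_i$ is outerplanar. The rest of the ring with port $y_i$ can be drawn alongside $zy_i$, and each copy of $R(5)$ can be drawn close to its port. So $P$ can be drawn in a disk with its three terminals reaching the boundary, and the same is true of $Q$. Now $G$ is obtained from the prism over a cycle of length $L$ by replacing the vertices with these disks, reflected where necessary, and inserting gates in some edges.

\begin{claim}\label{cla-upper}
$\chi'_c(G)\le r$.
\end{claim}

\begin{proof}
Let $c_P$ and $c_Q$ be $r$-colorings of $P$ and $Q$ that attain $\lambda$ and $\Lambda$. Reflecting and rotating them separately, we may assume that
\[
c_P(e_3)=c_P(e_2)+\lambda,\qquad c_Q(f_3)=c_Q(f_2)+\Lambda,\qquad c_P(e_1)=c_Q(f_1).
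\]
For $0\le i\le L$, color $Q^i$ by $c_Q+i\Lambda$ and color $P^i$ by $c_P+i\Lambda+x_i$. The rules for $i=0$ and $i=L$ agree, since $L\Lambda$ is a multiple of $r$ and $x_0=x_L=0$.

The terminals $f_3^i$ and $f_2^{i+1}$ receive the same color. The colors of $e_1^i$ and $f_1^i$ differ by $x_i\in[0,\theta)$, so the gate between them can be colored, by Lemma~\ref{lem-gate}. By \eqref{eq-balance}, the color of $e_3^i$ minus the color of $e_2^{i+1}$ is
\[
\lambda-\Lambda+x_i-x_{i+1}=n_i\theta.
\]
If $n_i=0$, these two colors agree. Otherwise, we let the color drop by $\theta$ across each of the $n_i$ gates between them, and apply Lemma~\ref{lem-gate} again. This gives an $r$-coloring of $G$.
\end{proof}

\begin{claim}\label{cla-lower}
$\chi'_c(G)\ge r$.
\end{claim}

\begin{proof}
Suppose to the contrary that $G$ has an $r'$-coloring for some $r'<r$. Multiplying all colors by $r/r'$ gives a strict $r$-coloring $c$ of $G$. Let $d_i=\norm{c(e_2^i)-c(f_2^i)}$. Since $c(f_2^{i+1})=c(f_3^i)$, the triangle inequality, Claim~\ref{cla-cell} and Lemma~\ref{lem-gate} give
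\[
d_{i+1}\ge\norm{c(e_3^i)-c(f_3^i)}-\norm{c(e_3^i)-c(e_2^{i+1})}\ge d_i+\gamma-n_i\theta
\]
for $0\le i<L$. As $c$ is strict, the last inequality is strict whenever $n_i>0$. There is such an $i$, by \eqref{eq-balance} and because $\gamma>0$. Summing over $i$ and using $d_L=d_0$, we obtain
\[
0>L\gamma-\sum_{i=0}^{L-1}n_i\theta=0,
\]
a contradiction.
\end{proof}

By Claims~\ref{cla-upper} and~\ref{cla-lower}, $\chi'_c(G)=r$. This completes the proof of Theorem~\ref{thm-main}.

\end{document}
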